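\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ap}{\mathsf{p}}
\newcommand{\aq}{\mathsf{q}}
\newcommand{\ar}{\mathsf{r}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of maximal regularity for a\\ non-local Cahn--Hilliard tumour growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

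\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Fornoni's maximal regularity theorem for a non-local Cahn--Hilliard equation coupled to a nutrient equation. The theorem provides a unique regular solution, locally in time with chemotaxis and globally in time without it. We work with the two chemical potentials, which solve a linear system with homogeneous Neumann conditions. Existence, uniqueness and dependence on the controls then follow from one inequality in the supremum norm. The only parabolic regularity results we quote are the $L^p$ estimate for the heat equation and the linear De Giorgi--Nash theorem. The proof covers a wider range of exponents, corrects a statement about $H^2$ initial data, and quickly yields the first-order conditions for the associated optimal control problem.
\end{abstract}

\section{Introduction}

Phase-field models describe a tumour by a variable $\phi$, close to $1$ in the tumour and to $-1$ in healthy tissue, together with the concentration $\sigma$ of a nutrient. We study the following non-local version of the model of \cite{HZO}, whose weak solutions go back to \cite{FLR}:
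\begin{equation}\label{sys}
\begin{aligned}
&\partial_t\phi-\Delta\mu=P(\phi)(\sigma+\chi(1-\phi)-\mu)-h(\phi)u &&\text{in }Q_T,\\
&\mu=AF'(\phi)+Ba\phi-BJ*\phi-\chi\sigma &&\text{in }Q_T,\\
&\partial_t\sigma-\Delta\sigma+\chi\Delta\phi=-P(\phi)(\sigma+\chi(1-\phi)-\mu)+v &&\text{in }Q_T,\\
&\partial_\n\mu=\partial_\n(\sigma-\chi\phi)=0 &&\text{on }\partial\Omega\times(0,T),\\
&\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0 &&\text{in }\Omega.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^N$, $N=2,3$, is a bounded $C^2$ domain and $Q_T=\Omega\times(0,T)$. The convolution is taken over $\Omega$, and $a=J*1$. The function $F$ is a regular potential, $P$ is the proliferation rate, $\chi$ measures chemotaxis, and the bounded functions $u,v$ represent therapies.

The main theorem of Fornoni \cite{F} has two parts. For $\chi\ge0$ and $p>N+2$, system \eqref{sys} has a unique local solution in the class
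\[W^{1,p}(0,\tau;L^p(\Omega))\cap L^p(0,\tau;W^{2,p}(\Omega))\]
and in its time-weighted versions, with a blow-up alternative \cite[Theorem 3.10]{F}. For $\chi=0$ the solution is global \cite[Theorem 4.7]{F}. First-order conditions for an optimal therapy are derived from this \cite[Theorem 5.9]{F}. We prove these three statements in Theorems \ref{thm:local}, \ref{thm:global} and \ref{thm:opt}.

To our knowledge, the only previous proof is that of \cite{F}, which follows \cite{FGG21,M}. It treats \eqref{sys} as a quasilinear system for $(\phi,\sigma)$ with a nonlinear, non-local Robin condition. This requires the theory of \cite{MSb} for inhomogeneous boundary data, the Lopatinskii--Shapiro condition, and differentiability of the interior and boundary operators between anisotropic spaces. The global part further uses weak solutions, an Alikakos--Moser iteration, a H\"older estimate, and a smoothing lemma based on time weights.

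Our starting point is that the pair of potentials $Z=(\mu,\sigma+\chi(1-\phi))$ satisfies
\begin{equation}\label{idea}
\partial_tZ=(M(\phi)-\K)(\Delta Z+R),\qquad \partial_\n Z=0,
\end{equation}
where $M(\phi)$ is a symmetric positive definite matrix, $\K$ is the convolution and $R$ collects the reaction terms. There are no boundary data and no gradient nonlinearities in \eqref{idea}. A bound for $(\phi,\sigma)$ and a modulus of continuity for $\phi$ therefore give the full regularity estimate at once, with no smoothing lemma.

The obstacle to constructing solutions from \eqref{idea} is that the hypotheses do not ensure that $Z$ determines $(\phi,\sigma)$. We get around this by inverting only the local part of the relation between them, and recovering the non-local part by integration in time. The resulting map is a contraction in the supremum norm, so no nonlinear operator has to be differentiated. Weak solutions are not needed either. Time weights appear only because they belong to the statement of the local theorem, and the reader interested in the global theorem may take $\rho=1$ throughout.

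The closest earlier argument is that of Poiatti and Signori \cite[Section 3.1.5]{PoS}, who credit earlier work of Frigeri. For a single convective non-local Cahn--Hilliard equation, they combine H\"older continuity with maximal regularity for the chemical potential to improve the regularity of a solution already constructed. That idea is theirs. What we add is its form \eqref{idea} for the cross-diffusion system, and the fixed-point map. The order of the a priori estimates (energy, boundedness, H\"older continuity) is that of \cite{F}, which draws on \cite{BH,FGG16}. Freezing of coefficients and Stampacchia's truncation method \cite{St} are classical.

One statement in \cite{F} needs a correction. Theorem 4.8 there specialises the global theorem to $p=6$ and claims it for $H^2$ initial data, which is not enough regularity (Remark \ref{rem:false}). Our proof works for every $p>3$ and so does cover $H^2$ data, with $p=10/3$. This gives the correct statement (Corollary \ref{cor:H2}) and the optimality conditions for the original class of data.

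The paper is organised as follows. Section \ref{sec:prel} contains the hypotheses and some standard facts. Section \ref{sec:local} proves the local theorem, and Section \ref{sec:global} the global one. Section \ref{sec:oc} treats the control problem.

\section{Preliminaries}\label{sec:prel}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $Kf=BJ*f$. The norms of $L^q(\Omega)$ and $W^{\kappa,q}(\Omega)$ are $\norm{\cdot}_q$ and $\norm{\cdot}_{\kappa,q}$, also for vector-valued functions. We always assume:
\begin{enumerate}[label=\textbf{A\arabic*.}]
\item $A,B>0$ and $\chi\ge0$.
\item $J\in W^{1,1}_{\rm loc}(\R^N)$ is even, $a\ge0$, and $K:L^q(\Omega)\to W^{2,q}(\Omega)$ is bounded for $1<q<\infty$.
\item $F\in C^3(\R)$ and $AF''(z)+Ba(x)\ge c_0>\chi^2$ for all $z\in\R$, $x\in\overline\Omega$.
\item $P,h\in C^1(\R)$ and $u,v\in L^\infty(Q_T)$.
\end{enumerate}
We also fix exponents
\begin{equation}\label{exp}
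3<p<\infty,\qquad \frac12+\frac3{2p}<\rho\le1,\qquad s=2\Big(\rho-\frac1p\Big)\in\Big(1+\frac1p,2\Big).
\end{equation}
Constants $C$ may depend on $\Omega,T,p,\rho$ and the coefficients of the model. They never depend on the length $\tau\le T$ of the time interval.

\begin{remark}
The hypotheses of \cite{F} imply ours. There $F\in C^4(\R)$, $p>N+2$ and $\rho>\frac12+\frac{N+2}{2p}$. The kernel either lies in $W^{2,1}_{\rm loc}$ or is admissible in the sense of \cite[Definition 1]{BRB}. The mapping property in \textbf{A2} is Young's inequality in the first case and \cite[Lemma 2]{BRB} in the second.
\end{remark}

By \textbf{A2}, $a\in W^{2,q}(\Omega)$ for all $q<\infty$, so $a\in C^1(\overline\Omega)$. Young's inequality gives $\norm{Kf}_{1,q}\le C\norm f_q$ for $1\le q\le\infty$. Let $W^{2,p}_\n=\{z\in W^{2,p}(\Omega):\partial_\n z=0\}$. Since $K$ is symmetric, $\int_\Omega f\,K\Delta z=-\int_\Omega\nabla Kf\cdot\nabla z$ for $z\in W^{2,p}_\n$. By duality,
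\begin{equation}\label{KD}
\norm{K\Delta z}_p\le C\norm{\nabla z}_p\qquad(z\in W^{2,p}_\n).
\end{equation}

Since $p>N$, functions in $W^{1,p}$ are H\"older continuous. They are multipliers on $L^p$ and $W^{1,p}$, and by interpolation on $W^{\theta,p}$ for $0\le\theta\le1$. Applying this to $\nabla g(Y)=g'(Y)\nabla Y$, we get for $g\in C^2(\R^k)$
\begin{equation}\label{comp}
\norm{g(Y)}_{\kappa,p}\le C(g,L)\,(1+\norm Y_{\kappa,p})\qquad\text{if }\norm Y_{1,p}\le L,\quad 1\le\kappa\le2.
\end{equation}
In particular, these spaces $W^{\kappa,p}$ are algebras.

In Section \ref{sec:global} we meet linear scalar equations of the form
\begin{equation}\label{div}
\int_\Omega\partial_tz\,\zeta+\int_\Omega(m\nabla z+G)\cdot\nabla\zeta=\int_\Omega f\zeta\qquad\text{for all }\zeta\in V\text{ and a.e. }t\in(0,\tau).
\end{equation}
For these we quote the classical H\"older estimate, on which \cite{F} also relies. See \cite[Chapter III]{LSU}, and the main theorem of \cite{MR} for the Neumann condition in this form.

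\begin{theorem}[De Giorgi--Nash]\label{thm:DGN}
Let $q>N$ and let $m$ be measurable with $\Lambda^{-1}\le m\le\Lambda$. If $z\in H^1(0,\tau;H)\cap L^2(0,\tau;V)$ satisfies \eqref{div} and $z(0)=0$, then
\[\norm z_{C^\alpha(\overline{Q_\tau})}\le C\big(\norm f_{L^\infty(0,\tau;L^q)}+\norm G_{L^\infty(0,\tau;L^q)}\big),\]
where $\alpha\in(0,1)$ and $C$ depend only on $\Omega,T,q,\Lambda$.
\end{theorem}

\section{Local maximal regularity}\label{sec:local}

\subsection{Functional framework}

Let $E_0(\tau)$ be the space with norm
\[\norm f_{E_0(\tau)}^p=\int_0^\tau t^{p(1-\rho)}\norm{f(t)}_p^p\,dt.\]
The maximal regularity class $E(\tau)$ consists of the functions $z$ such that $z,\nabla z,D^2z$ and $\partial_tz$ lie in $E_0(\tau)$. It embeds into $C([0,\tau];W^{s,p}(\Omega))$ by \cite[Theorem 4.2]{MSa}, and we give it the norm
\[\norm z_{E(\tau)}=\norm{(z,\nabla z,D^2z,\partial_tz)}_{E_0(\tau)}+\max_{[0,\tau]}\norm{z(t)}_{s,p}.\]
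Let $E_\n(\tau)\subset E(\tau)$ and $X\subset W^{s,p}(\Omega)$ be the closed subspaces defined by $\partial_\n z=0$.

H\"older's inequality shows that $E_0(\tau)\subset L^2(Q_\tau)$ and $\int_0^t\norm f_p\le Ct^{s/2}\norm f_{E_0(t)}$. Put $\delta=\frac s2(1-\frac Np)$. From $\norm z_\infty\le C\norm z_p^{1-N/p}\norm z_{1,p}^{N/p}$ and $\norm{Kf}_\infty\le C\norm f_p$ we obtain
\begin{equation}\label{small}
\norm{z(t)-z(0)}_\infty\le Ct^\delta\norm z_{E(t)},\qquad \Big\lVert K\int_0^tf\Big\rVert_\infty\le Ct^\delta\norm f_{E_0(t)}.
\end{equation}

The second result we quote concerns the heat equation. It is classical for $\rho=1$; for the weighted form see \cite{PS04} and \cite[Section 6.3]{PS16}.

\begin{theorem}\label{thm:heat}
The map $z\mapsto(\partial_tz-\Delta z,z(0))$ is an isomorphism from $E_\n(\tau)$ onto $E_0(\tau)\times X$.
\end{theorem}

Extending right-hand sides by zero shows that the inverse is bounded uniformly for $\tau\le T$. Rescaling time gives the same for $\partial_t-d\Delta$, uniformly for $\Lambda^{-1}\le d\le\Lambda$.

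We now rewrite \eqref{sys}. For $U=(\phi,\sigma)$ set
\[\Psi(U)=\binom{AF'(\phi)+Ba\phi-\chi\sigma}{\sigma+\chi(1-\phi)},\qquad \K U=\binom{K\phi}{0},\qquad \Phi(U)=\Psi(U)-\K U=:\binom\mu\nu,\]
\[R(U)=\binom{P(\phi)(\nu-\mu)-h(\phi)u}{-P(\phi)(\nu-\mu)+v},\qquad M(\phi)=\begin{pmatrix}AF''(\phi)+Ba&-\chi\\-\chi&1\end{pmatrix}.\]
The matrix $M(\phi)$ is the Jacobian of $\Psi$, and it is uniformly positive definite by \textbf{A3}. The equation $\Psi(U)=(y_1,y_2)$ is equivalent to
\[AF'(\phi)+(Ba-\chi^2)\phi=y_1+\chi y_2-\chi^2,\qquad \sigma=y_2-\chi(1-\phi).\]
The first left-hand side has derivative at least $c_0-\chi^2>0$ in $\phi$. Hence $\Psi$ has a pointwise inverse, which is a $C^2$ function of $(a,y_1,y_2)$ and is globally Lipschitz in $(y_1,y_2)$. By \eqref{comp}, the chain rule in time and \textbf{A2},
\begin{equation}\label{bdd}
\Psi,\ \Psi^{-1}\text{ and }\Phi\text{ preserve bounded subsets of }(W^{s,p})^2\text{ and of }E(\tau)^2,\text{ uniformly in }\tau.
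\end{equation}

\begin{definition}
An initial datum $U_0=(\phi_0,\sigma_0)\in W^{s,p}(\Omega)^2$ is \emph{compatible} if $\partial_\n\Phi(U_0)=0$. A \emph{solution on $[0,\tau]$} is a function $U\in E(\tau)^2$ such that
\begin{equation}\label{abs}
\partial_tU=\Delta\Phi(U)+R(U),\qquad\partial_\n\Phi(U)=0,\qquad U(0)=U_0.
\end{equation}
\end{definition}

System \eqref{abs} is exactly \eqref{sys}. Compatible data form the set called $M^{s,p}$ in \cite{F}, and every solution is continuous in time with values in this set. Differentiating $Z=\Phi(U)$ in time gives \eqref{idea}.

\subsection{Local-in-time existence}

Let $\Lambda\ge1$, and first let $M$ be a constant symmetric matrix with $\Lambda^{-1}I\le M\le\Lambda I$. Diagonalising $M$ preserves the Neumann condition, so Theorem \ref{thm:heat} gives
\begin{equation}\label{const}
\norm Z_{E(t)}\le C_\Lambda\big(\norm{\partial_tZ-M\Delta Z}_{E_0(t)}+\norm{Z(0)}_{s,p}\big)\qquad(Z\in E_\n(t)^2).
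\end{equation}
Fix $\eps_\Lambda>0$ so small that $C_\Lambda\eps_\Lambda\norm{\Delta Z}_{E_0(t)}\le\frac12\norm Z_{E(t)}$ for all $Z$ and $t$. We call a continuous field $M$ of symmetric matrices on $\overline{Q_\tau}$ \emph{$(\Lambda,\ell)$-regular} if $\Lambda^{-1}I\le M\le\Lambda I$ and
\[|M(x,t)-M(x',t')|\le\eps_\Lambda\qquad\text{whenever }|x-x'|\le\ell\text{ and }|t-t'|\le\ell.\]

\begin{lemma}\label{lem:lin}
Let $M$ be $(\Lambda,\ell)$-regular, $f\in E_0(\tau)^2$ and $Z_0\in X^2$. There is a unique $Z\in E_\n(\tau)^2$ with $\partial_tZ-(M-\K)\Delta Z=f$ and $Z(0)=Z_0$. Moreover,
\begin{equation}\label{lin}
\norm Z_{E(t)}\le C(\Lambda,\ell)\big(\norm f_{E_0(t)}+\norm{Z_0}_{s,p}\big)\qquad(0<t\le\tau).
\end{equation}
\end{lemma}

\begin{proof}
We need a partition of unity that respects the Neumann condition. The space $W^{2,p}_\n$ is dense in $C(\overline\Omega)$, since the Neumann heat semigroup is strongly continuous there, and it is closed under smooth compositions. Given $x_0\in\overline\Omega$, take a continuous function equal to $1$ at $x_0$ and to $0$ outside $B_{\ell/2}(x_0)$. Approximate it within $1/3$ by an element of $W^{2,p}_\n$, and compose with a smooth function that is zero on $(-\infty,1/3]$ and positive elsewhere. Finitely many such functions have a positive sum. Divide by this sum and multiply by a partition of unity in time. We obtain finitely many $\eta_j\in C^1([0,T];W^{2,p}_\n)$ with $\sum_j\eta_j=1$, whose supports have diameter at most $\ell$ in each of $x$ and $t$.

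Let $Z$ be a solution and put $Z_j=\eta_jZ\in E_\n(\tau)^2$. Let $M_j$ be the value of $M$ at a point of $\operatorname{supp}\eta_j\cap\overline{Q_\tau}$, discarding $j$ if there is none. Then
\[\partial_tZ_j-M_j\Delta Z_j=(M-M_j)\Delta Z_j+\eta_jf+\big[Z\partial_t\eta_j-\eta_j\K\Delta Z-M(2\nabla\eta_j\cdot\nabla Z+Z\Delta\eta_j)\big].\]
By \eqref{KD} and $W^{1,p}\subset L^\infty$, the $L^p$ norm of the bracket is at most $C\norm Z_{1,p}$. Apply \eqref{const} to $Z_j$, absorb the first term on the right by the choice of $\eps_\Lambda$, and sum over $j$. Since $\norm{Z(t')}_{1,p}\le C\norm Z_{E(t')}$, we get
\[\norm Z_{E(t)}^p\le C\big(\norm f_{E_0(t)}^p+\norm{Z_0}_{s,p}^p\big)+C\int_0^t\norm Z_{E(t')}^p\,dt'.\]
Gronwall's lemma gives \eqref{lin}, and hence uniqueness. The same estimate holds with $M-\K$ replaced by $(1-\theta)I+\theta M-\theta\K$, uniformly for $\theta\in[0,1]$. Existence follows from Theorem \ref{thm:heat} by the method of continuity.
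\end{proof}

Let $\mathcal C(\Lambda,\ell)$ be the set of $U\in C(\overline{Q_\tau})^2$ such that $|U|\le\Lambda$ and $M(\phi)$ is $(\Lambda,\ell)$-regular. Any finite family of continuous functions lies in one such set: take $\Lambda$ large and then $\ell$ small.

Fix a compatible $U_0$. For continuous $U$, let $Z\in E_\n(\tau)^2$ be the solution of the linear problem
\begin{equation}\label{defZ}
\partial_tZ=(M(\phi)-\K)D,\qquad D:=\Delta Z+R(U),\qquad Z(0)=\Phi(U_0),
\end{equation}
given by Lemma \ref{lem:lin}. Define
\begin{equation}\label{defT}
\T U=\Psi^{-1}(Y),\qquad Y(t)=Z(t)+\K\Big(U_0+\int_0^tD\Big).
\end{equation}

\begin{lemma}\label{lem:T}
Suppose that $\norm{U_0}_{s,p}$ and the $L^\infty$ norms of the controls are at most $\Lambda$. The following hold, with $C=C(\Lambda,\ell)$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $U\in\mathcal C(\Lambda,\ell)$, then $(\T U)(0)=U_0$ and $\norm{\T U}_{E(\tau)}\le C$.
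\item A continuous $U$ is a solution on $[0,\tau]$ if and only if $\T U=U$.
\item Let $U_1,U_2\in\mathcal C(\Lambda,\ell)$, let $\T_i$ correspond to controls $(u_i,v_i)$, and put
\[d(t)=\norm{(U_1-U_2)(t)}_\infty+\norm{(u_1-u_2,v_1-v_2)}_{L^\infty(Q_T)}.\]
There is $g\ge0$ with $\norm g_{L^1(0,\tau)}\le C$ such that
\begin{equation}\label{key}
\norm{(\T_1U_1-\T_2U_2)(t)}_\infty^p\le t^{\delta p}\int_0^tg\,d^p\qquad(0\le t\le\tau).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $R(U)$ is bounded, so Lemma \ref{lem:lin} gives $\norm Z_{E(\tau)}+\norm D_{E_0(\tau)}\le C$. By \textbf{A2}, $\norm Y_{E(\tau)}\le C$, and \eqref{bdd} applies. Also $Y(0)=\Psi(U_0)$.

(b) By \eqref{defZ} and \eqref{defT}, $\partial_tY=M(\phi)D$. If $\T U=U$, then $U\in E(\tau)^2$, $U(0)=U_0$ and $Y=\Psi(U)$. Thus $M(\phi)\partial_tU=M(\phi)D$, that is, $\partial_tU=D$. Now \eqref{defT} reads $\Psi(U)=Z+\K U$, so $Z=\Phi(U)$ and \eqref{abs} holds.

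Conversely, if $U$ is a solution, then $\Phi(U)$ solves \eqref{defZ}. By uniqueness $Z=\Phi(U)$, so $D=\partial_tU$ and $Y=\Psi(U)$.

(c) With the obvious notation, $Z=Z_1-Z_2$ vanishes at $t=0$ and satisfies
\[\partial_tZ-(M_1-\K)\Delta Z=(M_1-\K)(R_1-R_2)+(M_1-M_2)D_2.\]
We have $\norm{(R_1-R_2)(t)}_\infty+\norm{(M_1-M_2)(t)}_\infty\le Cd(t)$ for a.e.\ $t$. Lemma \ref{lem:lin} therefore gives
\[\norm{Z_1-Z_2}_{E(t)}^p+\norm{D_1-D_2}_{E_0(t)}^p\le\int_0^tg\,d^p,\qquad g(t)=Ct^{p(1-\rho)}\big(1+\norm{D_2(t)}_p^p\big).\]
The function $g$ is bounded in $L^1$ by the proof of (a). Apply \eqref{small} to the two terms of $Y_1-Y_2$ and use that $\Psi^{-1}$ is Lipschitz. This gives \eqref{key}, after enlarging the constant in $g$.
\end{proof}

\begin{theorem}\label{thm:local}
Assume \textbf{A1}--\textbf{A4} and \eqref{exp}, and let $U_0$ be compatible. There is at most one solution on each interval $[0,\tau]$. Moreover, either there is a solution on $[0,T]$, or there are $t^+\in(0,T]$ and a function $U$ that is a solution on $[0,\tau]$ for every $\tau<t^+$ and satisfies
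\[\lim_{t\uparrow t^+}\norm{U(t)}_{s,p}=\infty.\]
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Two solutions lie in a common set $\mathcal C(\Lambda,\ell)$ and are fixed points of $\T$. They coincide by \eqref{key} and Gronwall's lemma.

\emph{Existence.} Let $L$ bound $\norm{U_0}_{s,p}$ and the controls. For $0<r\le1$, let $\mathcal B$ be the closed ball of radius $r$ about $U_0$ in $C(\overline{Q_\tau})^2$. There is $\Lambda=\Lambda(L)\ge L$ such that $|U|\le\Lambda$ and $\Lambda^{-1}I\le M(\phi)\le\Lambda I$ for all $U\in\mathcal B$. Since $\phi_0$ and $a$ are H\"older continuous, we also have
\[|M(\phi)(x,t)-M(\phi)(x',t')|\le C(L)\big(r+|x-x'|^{1-N/p}\big).\]
So we can choose $r$ and $\ell$, depending only on $L$, such that $\mathcal B\subset\mathcal C(\Lambda,\ell)$. On $\mathcal B$, Lemma \ref{lem:T} and \eqref{small} give, in the norm of $C(\overline{Q_\tau})^2$,
\[\norm{\T U-U_0}\le C\tau^\delta,\qquad\norm{\T U_1-\T U_2}\le C\tau^\delta\norm{U_1-U_2}.\]
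Thus $\T$ is a contraction of $\mathcal B$ for some $\tau=\tau_0(L)>0$. Its fixed point is a solution.

\emph{Continuation.} Let $t^+\le T$ be the supremum of the existence times, and $U$ the resulting function on $[0,t^+)$. Suppose that $\norm{U(t_j)}_{s,p}$ stays bounded along a sequence $t_j\uparrow t^+$. Extend $u,v$ by zero and restart from the compatible datum $U(t_j)$. The new solution exists on $[t_j,t_j+\tau_0]$, with $\tau_0$ independent of $j$, and it agrees with $U$ on the common interval by uniqueness. Its time weight degenerates only at $t_j$, where $U$ is already regular. For large $j$ we thus get a solution on $[0,\min\{T,t_j+\tau_0\}]$ with $t_j+\tau_0>t^+$. Hence $t^+=T$ and the solution exists on $[0,T]$.
\end{proof}

\section{Strong global well-posedness}\label{sec:global}

We now add the following hypotheses:
\begin{enumerate}[label=\textbf{B\arabic*.}]
\item $\chi=0$, $P\ge0$, and $P,h$ are bounded.
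\item $z^2+|F'(z)|\le c_1F(z)+c_2$ for all $z\in\R$, with $c_1>0$.
\end{enumerate}
Both hold in the global theorem of \cite{F}; \textbf{B2} follows from hypotheses A4 and A5 there.

We first prove a maximum estimate whose constant does not involve an upper bound for the diffusion coefficient.

\begin{lemma}\label{lem:max}
Let $z\in E(\tau)$ satisfy \eqref{div}, with $f\in L^2(Q_\tau)$ and $m$ bounded, $m\ge c>0$. Suppose that $f\sign z\le f^*$, and that $\norm{G(t)}_6+\norm{f^*(t)}_2\le\gamma$ for a.e.\ $t$, where $\gamma>0$. Then
\[\norm z_{L^\infty(Q_\tau)}\le\norm{z(0)}_\infty+C(\Omega,T,c)\,\gamma.\]
\end{lemma}

\begin{proof}
For $k\ge k_0:=\norm{z(0)}_\infty$, put
\[z_k=(z-k)^+,\qquad y(t)=\norm{z_k(t)}_2^2,\qquad\omega(k)=\sup_t|\{z(t)>k\}|.\]
Test \eqref{div} with $z_k$. By H\"older's inequality and $V\subset L^6$,
\[\tfrac12y'+c\norm{\nabla z_k}_2^2\le\omega(k)^{1/3}\big(\norm G_6\norm{\nabla z_k}_2+\norm{f^*}_2\norm{z_k}_6\big)\le C\gamma\,\omega(k)^{1/3}\norm{z_k}_V.\]
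In the same way, $y\le C\omega(k)^{2/3}\norm{z_k}_V^2$. If $\omega(k)>0$, Young's inequality gives, for some $c'>0$,
\[y'+c'\omega(k)^{-2/3}y\le2cy+C\gamma^2\omega(k)^{2/3}.\]
As $y(0)=0$, we conclude that $y\le C\gamma^2\omega(k)^{4/3}$. Therefore
\[(l-k)^2\omega(l)\le C\gamma^2\omega(k)^{4/3}\qquad(l>k\ge k_0).\]
With this constant $C$, let $b^2=4^4C|\Omega|^{1/3}\gamma^2$ and $k_j=k_0+b(1-2^{-j})$. By induction $\omega(k_j)\le4^{-3j}|\Omega|$, so $z\le k_0+b$. The same argument applies to $-z$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $U$ be a solution on $[0,\tau]$, and let $L$ bound $\norm{U_0}_{s,p}$ and the controls. There are $\beta\in(0,1)$ and $C$, depending on $L$ but not on $\tau$, such that
\[\norm U_{L^\infty(Q_\tau)}+\norm\phi_{C^\beta(\overline{Q_\tau})}\le C.\]
\end{proposition}

\begin{proof}
All the tests below are justified because $U\in H^1(0,\tau;H)^2\cap L^2(0,\tau;H^2)^2$ and $U$ is bounded.

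\emph{Energy.} Put $w=AF'(\phi)+Ba\phi=\mu+K\phi$ and
\[e=1+\int_\Omega\Big(AF(\phi)+\frac{Ac_2}{c_1}+\frac B2a\phi^2+\frac12\sigma^2\Big).\]
By \textbf{B2}, $1+\norm\phi_2^2+\norm\sigma_2^2+\norm w_1\le Ce$. Testing the two evolution equations with $w$ and $\sigma$, we find
\begin{align*}
e'&=-\int_\Omega\nabla w\cdot\nabla(w-K\phi)-\norm{\nabla\sigma}_2^2+\int_\Omega P(\phi)(\sigma-w+K\phi)(w-\sigma)+\int_\Omega\big(v\sigma-h(\phi)uw\big)\\
&\le\tfrac14\norm{\nabla K\phi}_2^2+\tfrac14\norm P_\infty\norm{K\phi}_2^2+C\big(\norm\sigma_1+\norm w_1\big)\le Ce.
\end{align*}
Hence $\norm{\phi(t)}_2+\norm{\sigma(t)}_2\le C$.

\emph{Boundedness.} The function $\phi$ satisfies \eqref{div} with
\[m=AF''(\phi)+Ba\ge c_0,\qquad G=B\phi\nabla a-\nabla K\phi,\qquad f=P(\phi)(\sigma+K\phi-w)-h(\phi)u.\]
By \textbf{A3}, $w-AF'(0)$ has the sign of $\phi$. Since $P\ge0$, this gives $f\sign\phi\le C(1+|\sigma|+|K\phi|)$, which is bounded in $L^\infty(0,\tau;H)$. Moreover,
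\[\norm G_6\le C\norm\phi_6\le C\norm\phi_2^{1/3}\norm\phi_\infty^{2/3}.\]
Lemma \ref{lem:max} shows that the finite number $S=\norm\phi_{L^\infty(Q_\tau)}$ satisfies $S\le C+CS^{2/3}$. Thus $\phi$, and with it $\mu$, is bounded by a constant. The source term of the heat equation for $\sigma$ now satisfies $(P(\phi)(\mu-\sigma)+v)\sign\sigma\le C$. So Lemma \ref{lem:max} bounds $\sigma$ as well.

\emph{H\"older continuity.} The functions $m$, $G$ and $f$ are now bounded by constants. The difference $\phi-\phi_0$ vanishes at $t=0$ and satisfies \eqref{div} with $G$ replaced by $G+m\nabla\phi_0$, which is bounded in $L^\infty(0,\tau;L^p)$. Apply Theorem \ref{thm:DGN} with $q=p$, and recall that $\phi_0$ is H\"older continuous.
\end{proof}

\begin{theorem}\label{thm:global}
Assume \textbf{A1}--\textbf{A4}, \textbf{B1}--\textbf{B2} and \eqref{exp}. For every compatible $U_0$, system \eqref{sys} has a unique solution on $[0,T]$, and
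\begin{equation}\label{glob}
\norm{(\phi,\mu,\sigma)}_{E(T)}\le C.
\end{equation}
Solutions $U_1,U_2$ with the same initial datum and controls $(u_i,v_i)$ satisfy
\begin{equation}\label{lip}
\norm{U_1-U_2}_{L^\infty(Q_T)}\le C\norm{(u_1-u_2,v_1-v_2)}_{L^\infty(Q_T)}.
\end{equation}
The constants depend on the data only through bounds for $\norm{U_0}_{s,p}$ and the $L^\infty$ norms of the controls.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:apriori}, a solution on $[0,\tau]$ lies in a set $\mathcal C(\Lambda,\ell)$ with $\Lambda,\ell$ independent of $\tau$. Lemma \ref{lem:T} then gives $\norm U_{E(\tau)}=\norm{\T U}_{E(\tau)}\le C$. This excludes blow-up in Theorem \ref{thm:local}. The bound for $\mu$ follows from \eqref{bdd}, and \eqref{lip} follows from \eqref{key} and Gronwall's lemma.
\end{proof}

\begin{corollary}\label{cor:H2}
Assume \textbf{A1}--\textbf{A4} and \textbf{B1}--\textbf{B2}. Let $U_0\in H^2(\Omega)^2$ satisfy $\partial_\n\Phi(U_0)=0$. Then Theorem \ref{thm:global} applies with $p=10/3$ and $\rho=1$. For every $t_0\in(0,T)$,
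\[\phi,\mu,\sigma\in C([0,T];W^{1,6}(\Omega))\cap W^{1,6}(t_0,T;L^6(\Omega))\cap L^6(t_0,T;W^{2,6}(\Omega)).\]
One may take $t_0=0$ if and only if $U_0\in W^{5/3,6}(\Omega)^2$, and then \eqref{glob} holds with $p=6$, $\rho=1$.
\end{corollary}

\begin{proof}
For $p=10/3$ and $\rho=1$ we have $s=7/5$, and $H^2\subset W^{7/5,10/3}\subset W^{1,6}$. Next, $U(t)\in(W^{2,10/3})^2\subset(W^{3/2,4})^2$ for a.e.\ $t$. Restart from such a time with $p=4$. Since $W^{2,4}\subset W^{5/3,6}$, we can restart once more with $p=6$. Both times can be taken below $t_0$, and uniqueness identifies the solutions. Finally, for $p=6$ and $\rho=1$ we have $s=5/3$. The last assertion follows from Theorem \ref{thm:global} and the embedding $E(T)\subset C([0,T];W^{s,p})$.
\end{proof}

\begin{remark}\label{rem:false}
Theorem 4.8 of \cite{F} asserts the case $t_0=0$ for all such $H^2$ data. Its proof uses an embedding $H^2\subset W^{5/3,6}$, which fails because $W^{5/3,6}\subset C^1(\overline\Omega)$. For a counterexample to the statement, suppose $0\in\Omega$ and take $\phi_0=0$ and $\sigma_0=\zeta(x)\,x_1\log\log(1/|x|)$. Here $\zeta$ is a smooth cut-off with small support, equal to $1$ near $0$. These data lie in $H^2$ and satisfy the boundary conditions, but $\nabla\sigma_0$ is unbounded. The error does not affect \cite[Theorems 3.10 and 4.7]{F}.
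\end{remark}

\section{Optimal control problem}\label{sec:oc}

We keep the hypotheses of Corollary \ref{cor:H2}, with $U_0$ fixed, $p=10/3$ and $\rho=1$. The problem considered in \cite{F} is to minimise
\begin{align*}
\mathcal J={}&\frac12\int_\Omega\big(\alpha_\Omega|\phi(T)-\phi_\Omega|^2+\beta_\Omega|\sigma(T)-\sigma_\Omega|^2\big)\\
&+\frac12\int_{Q_T}\big(\alpha_Q|\phi-\phi_Q|^2+\beta_Q|\sigma-\sigma_Q|^2+\alpha_uu^2+\beta_vv^2\big)
\end{align*}
subject to \eqref{sys}, over the admissible controls $u_{\min}\le u\le u_{\max}$, $v_{\min}\le v\le v_{\max}$. The weights are non-negative constants, the targets lie in $L^2$, and the four bounds lie in $L^\infty(Q_T)$. Estimate \eqref{lip} lets us obtain the optimality conditions directly by duality, without first solving a linearised system or proving Fr\'echet differentiability.

Let $(\bar u,\bar v)$ be admissible, with state $(\bar\phi,\bar\mu,\bar\sigma)$, and put $\bar m=AF''(\bar\phi)+Ba$. The adjoint system is
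\begin{equation}\label{adj}
\begin{aligned}
&-\partial_t\ap+\bar m\aq-K\aq-P'(\bar\phi)(\bar\sigma-\bar\mu)(\ap-\ar)+h'(\bar\phi)\bar u\,\ap=\alpha_Q(\bar\phi-\phi_Q),\\
&\aq=-\Delta\ap+P(\bar\phi)(\ap-\ar),\\
&-\partial_t\ar-\Delta\ar-P(\bar\phi)(\ap-\ar)=\beta_Q(\bar\sigma-\sigma_Q),\\
&\partial_\n\ap=\partial_\n\ar=0,\qquad\ap(T)=\alpha_\Omega(\bar\phi(T)-\phi_\Omega),\qquad\ar(T)=\beta_\Omega(\bar\sigma(T)-\sigma_\Omega).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:opt}
System \eqref{adj} has a unique weak solution with $\ap,\ar\in H^1(0,T;V^*)\cap L^2(0,T;V)$ and $\aq\in L^2(0,T;V^*)$. If $(\bar u,\bar v)$ is optimal, then for all admissible $(u,v)$
\begin{equation}\label{vi}
\int_{Q_T}\big(\alpha_u\bar u-h(\bar\phi)\ap\big)(u-\bar u)+\int_{Q_T}(\beta_v\bar v+\ar)(v-\bar v)\ge0.
\end{equation}
\end{theorem}

\begin{proof}
For $\Xi=(\xi,\theta)$ and $\Pi=(\ap,\ar)$ in $V^2$, put $\eta=\bar m\xi-K\xi$ and
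\[b(t;\Xi,\Pi)=\int_\Omega\Big(\nabla\eta\cdot\nabla\ap+\nabla\theta\cdot\nabla\ar-\big[P(\bar\phi)(\theta-\eta)+P'(\bar\phi)(\bar\sigma-\bar\mu)\xi\big](\ap-\ar)+h'(\bar\phi)\bar u\,\xi\ap\Big).\]
Let $\Sigma=(\alpha_Q(\bar\phi-\phi_Q),\beta_Q(\bar\sigma-\sigma_Q))$. After eliminating $\aq$, the weak form of \eqref{adj} consists of the final conditions and
\begin{equation}\label{wadj}
-\langle\partial_t\Pi,\Xi\rangle+b(t;\Xi,\Pi)=\int_\Omega\Sigma\cdot\Xi\qquad(\Xi\in V^2).
\end{equation}
Since $\bar\phi\in C([0,T];W^{1,6})$, we have $\norm{\xi\nabla\bar m}_2\le C\norm\xi_3\le C\norm\xi_2^{1/2}\norm\xi_V^{1/2}$. Together with $\bar m\ge c_0$, this shows that $b$ is bounded on $V^2\times V^2$ and that $b(t;\Xi,\Xi)\ge c\norm\Xi_V^2-C\norm\Xi_2^2$ with $c>0$, uniformly in $t$. Lions' theorem for such forms \cite[Theorem 10.9]{Br} gives a unique solution $\Pi$. The second equation of \eqref{adj} then defines $\aq$.

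Now let $U_\eps$ be the state for the controls $(\bar u,\bar v)+\eps(u-\bar u,v-\bar v)$, $0<\eps\le1$, and take $\Xi=U_\eps-(\bar\phi,\bar\sigma)$. By \eqref{lip}, $\Xi=O(\eps)$ uniformly. By \eqref{glob}, $\Xi$ is bounded in $L^2(0,T;H^2)^2$, so interpolation gives $\nabla\xi\to0$ in $L^2(Q_T)$. The remainder
\[\omega_\eps=\mu_\eps-\bar\mu-\eta=A\big(F'(\phi_\eps)-F'(\bar\phi)-F''(\bar\phi)\xi\big)\]
is $O(\eps^2)$ uniformly. Its gradient
\[\nabla\omega_\eps=A\big(F''(\phi_\eps)-F''(\bar\phi)\big)\nabla\xi+A\big(F''(\phi_\eps)-F''(\bar\phi)-F'''(\bar\phi)\xi\big)\nabla\bar\phi\]
is $o(\eps)$ in $L^2(Q_T)$. Subtract the two state systems, test with $\Pi$, and expand $P$ and $h$ to first order. This gives
\[\int_{Q_T}\partial_t\Xi\cdot\Pi+\int_0^Tb(t;\Xi,\Pi)=\eps I+o(\eps),\qquad I=\int_{Q_T}\big(\ar(v-\bar v)-h(\bar\phi)\ap(u-\bar u)\big).\]
Use \eqref{wadj}, integrate by parts in time and recall that $\Xi(0)=0$. We obtain
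\[\int_\Omega\Xi(T)\cdot\Pi(T)+\int_{Q_T}\Sigma\cdot\Xi=\eps I+o(\eps).\]
Up to $O(\eps^2)$, the left-hand side is the increment of the four tracking terms of $\mathcal J$. The total increment of $\mathcal J$ is therefore $\eps$ times the left-hand side of \eqref{vi}, plus $o(\eps)$. It is non-negative by optimality. Divide by $\eps$ and let $\eps\downarrow0$.
\end{proof}

\end{document}
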